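\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\LL}{\widetilde{L}}

\title{A Short Proof of the Tail Asymptotics\\ of the Brownian Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The iterated Stratonovich integrals of a $d$-dimensional Brownian motion over $[s,t]$ make up its signature. Boedihardjo and Geng proved that, almost surely and on all intervals at once, their normalized rate of decay equals $\kappa_d(t-s)$ for a deterministic constant $\kappa_d$. We give a short proof using only basic It\^o calculus. One formula for the norm of the solution of a linear equation yields both the upper and the lower estimate, and subadditivity follows by multiplying two power series. The argument also improves the original bounds $d^2$ and $(d-1)/2$ on $\kappa_d$ to $d(d+\sqrt d)/2$ and $d-1$.
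\end{abstract}

\section{Introduction}

\subsection{Linear equations and the size of iterated integrals}

Let $x$ be a smooth path in $\R^d$ and let $A_1,\dots,A_d$ be square matrices. Iterating the equation $\dd Y_t=\lambda\sum_iA_iY_t\,\dd x^i_t$ expresses its solution as a power series in the parameter $\lambda$:
\[
Y_T=\sum_{n\geqslant0}\lambda^n\sum_{i_1,\dots,i_n}A_{i_n}\cdots A_{i_1}Y_0\int_{0<t_1<\dots<t_n<T}\dd x^{i_1}_{t_1}\cdots\dd x^{i_n}_{t_n}.
\]
The integrals on the right form the \emph{signature} of $x$. How fast they decay in $n$ is therefore tied to how fast solutions of linear equations can grow in $\lambda$.

The rate of decay carries geometric information. Hambly and Lyons \cite{HL10} showed that it determines the length of a sufficiently smooth path of unit speed, and a recent preprint of Medwed \cite{Med26} extends this to all tree-reduced paths of bounded variation. The corresponding question for pure rough paths was studied by Boedihardjo, Geng and Souris \cite{BGS20} and by Li and Gao \cite{LG26}.

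For a standard Brownian motion $B$ in $\R^d$, the relevant quantity is
\begin{equation}\label{eq:L}
\LL_{s,t}\triangleq\limsup_{n\to\infty}\left(\Big(\frac n2\Big)!\,\Big\|\int_{s<t_1<\dots<t_n<t}\circ\dd B_{t_1}\otimes\cdots\otimes\circ\dd B_{t_n}\Big\|\right)^{2/n},
\end{equation}
where $z!=\Gamma(z+1)$ and $\circ\dd$ denotes Stratonovich integration. Boedihardjo and Geng \cite[Theorem 1.1]{BG19} discovered that $\LL_{s,t}$ measures elapsed time. Gb\'ur \cite{Gb23} later considered It\^o integrals, obtaining an exact formula in dimension one and an upper bound in higher dimensions. We know of no proof of the Boedihardjo--Geng theorem besides the original one. Our purpose is to give a simpler proof, and it yields the theorem in the following form. The tensor norms are defined in Section \ref{sec:notions}.

\begin{thm}\label{thm:main}
Let $d\geqslant2$, and put $K\triangleq d(d+\sqrt d)/2$.

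(1) (upper estimate) Fix admissible tensor norms for which the standard basis vectors $\ee_1,\dots,\ee_d$ have norm one. There is a deterministic constant $\kappa_d\leqslant K$ such that, almost surely,
\[
\LL_{s,t}=\kappa_d(t-s)\qquad\text{for all }0\leqslant s<t.
\]

(2) (lower estimate) For the projective tensor norms built from the $l^p$-norm on $\R^d$, where $1\leqslant p\leqslant2$, one has $\kappa_d\geqslant d-1$.
\end{thm}

\begin{rem}
The statement in \cite{BG19} has the same hypotheses, with $d^2$ in place of $K$ and $(d-1)/2$ in place of $d-1$. Since $K<d^2$, it is contained in Theorem \ref{thm:main}.
\end{rem}

We keep the overall plan of \cite{BG19}: bound $\LL$ from above, show by subadditivity and independence that it is not random, pass from rational to real times, and bound it from below by a matrix development of $\lambda B$. The simplification lies in how these steps are proved.

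In \cite{BG19}, the upper bound uses the shuffle product formula, the expected signature of Brownian motion, a maximal estimate for each coordinate, and a time reversal. Subadditivity uses the neo-classical inequality \cite{HH10}, a non-vanishing lemma for group-like elements, and a separate estimate of boundary terms. The lower bound uses negative moments of Brownian motion on the hyperboloid.

Here two classical lemmas replace all of these tools. Each is proved in a few lines and used twice. The first is Khasminskii's formula \cite{Kh67} for the norm of the solution of a linear stochastic equation. Applied to the truncated signature itself, it gives the upper bound for all coordinates and all times together. Applied to anticommuting symmetric matrices, it gives the lower bound. The second lemma is the formula for the type of an entire function in terms of its coefficients. It reduces subadditivity to Chen's identity, and it converts growth in $\lambda$ into a lower bound on $\LL$.

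Section \ref{sec:notions} fixes notation. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:app} recalls a consequence for the Brownian rough path, and Section \ref{sec:remarks} contains closing remarks.

\section{Notions from the theory of signatures}\label{sec:notions}

Put $V\triangleq\R^d$. Let $T((V))$ be the algebra, under $\otimes$, of formal series $g=(g^0,g^1,\dots)$ with $g^n\in V^{\otimes n}$. Every $g$ with $g^0=1$ is invertible. On $V^{\otimes0}=\R$ we always use the absolute value.

\begin{defn}
Norms $\|\cdot\|$ on the spaces $V^{\otimes n}$ are \emph{admissible} if they are invariant under permutations of the tensor factors and satisfy $\|\xi\otimes\eta\|\leqslant\|\xi\|\|\eta\|$. Given a norm on $V$, the \emph{projective} norm of $\xi\in V^{\otimes n}$ is the infimum of $\sum_j\|v_{j,1}\|\cdots\|v_{j,n}\|$ over all finite representations $\xi=\sum_jv_{j,1}\otimes\cdots\otimes v_{j,n}$.
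\end{defn}

Projective norms are admissible. Throughout, $\|\cdot\|$ is an admissible family with $\|\ee_i\|=1$, while $|\cdot|$ denotes a Euclidean norm. On tensors, $|\cdot|$ is the norm for which the words $\ee_{i_1}\otimes\cdots\otimes\ee_{i_n}$ are orthonormal. Each word has $\|\cdot\|$-norm at most one, so by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:compare}
\|\xi\|\leqslant d^{n/2}|\xi|,\qquad\xi\in V^{\otimes n}.
\end{equation}

The \emph{Brownian signature path} $\BB_t\in T((V))$ is defined recursively by
\begin{equation}\label{eq:sig}
\BB^0_t=1,\qquad\BB^n_t=\int_0^t\BB^{n-1}_u\otimes\circ\dd B_u.
\end{equation}
For all $s,t\geqslant0$, in either order, set $\BB_{s,t}\triangleq\BB_s^{-1}\otimes\BB_t$. For fixed $s$, the process $(\BB_{s,t})_{t\geqslant s}$ satisfies the recursion \eqref{eq:sig} started at time $s$. Thus $\BB^n_{s,t}$ is the jointly continuous version of the integral in \eqref{eq:L}, which is the version used in \cite{BG19}.

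We need two standard identities. Let $\alpha$ be the degreewise linear map sending $v_1\otimes\cdots\otimes v_n$ to $(-1)^nv_n\otimes\cdots\otimes v_1$. Almost surely, for all $s,u,t\geqslant0$,
\begin{equation}\label{eq:chen}
\BB_{s,t}=\BB_{s,u}\otimes\BB_{u,t},\qquad\BB_{t,s}=\alpha(\BB_{s,t}).
\end{equation}
The first, Chen's identity, is immediate. For the second, note that $\alpha$ reverses products, so $\dd\alpha(\BB_t)=-(\circ\dd B_t)\otimes\alpha(\BB_t)$. The Stratonovich product rule gives $\dd(\BB_t\otimes\alpha(\BB_t))=0$. Hence $\alpha(\BB_t)=\BB_t^{-1}$, and $\alpha(\BB_s^{-1}\otimes\BB_t)=\BB_t^{-1}\otimes\BB_s$.

Finally, for $g\in T((V))$ put
\begin{equation}\label{eq:stirling}
L(g)\triangleq\limsup_{n\to\infty}\Big(\Big(\frac n2\Big)!\,\|g^n\|\Big)^{2/n}=\limsup_{n\to\infty}\frac{n}{2e}\|g^n\|^{2/n}\in[0,\infty],
\end{equation}
where the second equality is Stirling's formula. We write $\LL_{s,t}=L(\BB_{s,t})$ for all $s,t\geqslant0$.

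\section{First part of the theorem: the upper estimate}\label{sec:upper}

We begin with the computation behind Khasminskii's formula for Lyapunov exponents \cite{Kh67}. The quadratic variation of $M$ is written $[M]$.

\begin{lem}\label{lem:ito}
Let $A_1,\dots,A_d$ be linear maps on a finite dimensional Euclidean space, and let $\lambda>0$. Suppose that $|Y_0|=1$ and $\dd Y_t=\lambda\sum_iA_iY_t\circ\dd B^i_t$, that is,
\begin{equation}\label{eq:sde}
\dd Y_t=\lambda\sum_iA_iY_t\,\dd B^i_t+\frac{\lambda^2}2\sum_iA_i^2Y_t\,\dd t.
\end{equation}
Then
\begin{equation}\label{eq:norm}
|Y_t|^2=\exp\Big(2\lambda M_t-2\lambda^2[M]_t+\lambda^2\int_0^tq(y_u)\,\dd u\Big),
\end{equation}
where $y_t\triangleq Y_t/|Y_t|$ and
\[
M_t\triangleq\sum_i\int_0^t\langle y_u,A_iy_u\rangle\,\dd B^i_u,\qquad q(y)\triangleq\sum_i\big(|A_iy|^2+\langle y,A_i^2y\rangle\big).
\]
\end{lem}

\begin{proof}
Set $y_t=0$ if $Y_t=0$. By It\^o's formula,
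\[
\dd|Y_t|^2=|Y_t|^2\big(2\lambda\,\dd M_t+\lambda^2q(y_t)\,\dd t\big).
\]
The unique solution of this scalar linear equation with initial value one is the stochastic exponential \eqref{eq:norm}. In particular, $Y$ never vanishes.
\end{proof}

\begin{prop}\label{prop:upper}
Let $T>0$. Almost surely, for all sufficiently large $n$,
\begin{equation}\label{eq:upper}
\sup_{0\leqslant t\leqslant T}\|\BB^n_t\|\leqslant n\Big(\frac{2eKT}{n}\Big)^{n/2}.
\end{equation}
\end{prop}

\begin{proof}
Fix $n\geqslant1$, and put $c\triangleq d+\sqrt d$ and $\lambda^2\triangleq n/(cT)$. On the orthogonal sum $\bigoplus_{k\leqslant n}V^{\otimes k}$, let $A_iy$ be $y\otimes\ee_i$ with its part of degree $n+1$ discarded. By \eqref{eq:sig}, Lemma \ref{lem:ito} applies to $Y_t\triangleq\sum_{k\leqslant n}\lambda^k\BB^k_t$.

Each $A_i$ is a contraction. The vectors $A_1^2y,\dots,A_d^2y$ are orthogonal, because their words end in different letters. Hence $q(y)\leqslant d+\sqrt d=c$ when $|y|=1$. By \eqref{eq:norm}, for $t\leqslant T$,
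\[
\lambda^{2n}|\BB^n_t|^2\leqslant|Y_t|^2\leqslant e^{c\lambda^2T}Z_t=e^nZ_t,\qquad Z_t\triangleq e^{2\lambda M_t-2\lambda^2[M]_t}.
\]
Since $dc=2K$, inequality \eqref{eq:compare} turns this into $\|\BB^n_t\|^2\leqslant(2eKT/n)^nZ_t$. The process $Z$ is a positive local martingale with $Z_0=1$, so $\mathbb P(\sup_tZ_t>n^2)\leqslant n^{-2}$. Thus \eqref{eq:upper} fails with probability at most $n^{-2}$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

Apply the proposition to the Brownian motions $B_{r+\cdot}-B_r$, for all rational $r\geqslant0$ and $T>0$. By \eqref{eq:stirling}, outside a single null set we have $\LL_{r,t}\leqslant KT$ for all such $r,T$ and all real $t\in[r,r+T]$. Letting $T\downarrow t-r$ gives, almost surely,
\begin{equation}\label{eq:lip}
\LL_{r,t}\leqslant K(t-r)\qquad\text{for all rational }r\geqslant0\text{ and all real }t\geqslant r.
\end{equation}

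For subadditivity we pass to the generating function
\[
N_\lambda(g)\triangleq\sum_{n\geqslant0}\lambda^n\|g^n\|,\qquad\lambda>0.
\]
The next lemma is the classical formula for the type of an entire function of order two \cite[Chapter 2]{Boas54}. The inequality ``$\geqslant$'' underlies the lower estimates in \cite{BG19,BGS20}. It is the use of both inequalities that lets us dispense with the neo-classical inequality.

\begin{lem}\label{lem:type}
If $g^0=1$, then $L(g)=\limsup_{\lambda\to\infty}\lambda^{-2}\log N_\lambda(g)$.
\end{lem}

\begin{proof}
Call the right side $\tau\in[0,\infty]$. If $c>\tau$, then $\|g^n\|\leqslant\lambda^{-n}e^{c\lambda^2}$ for all large $\lambda$ and all $n$. Taking $\lambda^2=n/(2c)$ gives $\|g^n\|\leqslant(2ec/n)^{n/2}$ for large $n$. So $L(g)\leqslant c$ by \eqref{eq:stirling}.

If $c>L(g)$, there is a constant $C$ with $\|g^n\|\leqslant Cc^{n/2}/(n/2)!$ for all $n$. Sum over even and odd $n$ separately, using $(k+\frac12)!\geqslant(\frac12)!\,k!\geqslant k!/2$. This gives $N_\lambda(g)\leqslant C(1+2\lambda\sqrt c)e^{c\lambda^2}$, so $\tau\leqslant c$.
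\end{proof}

\begin{prop}\label{prop:metric}
Almost surely, $\LL_{s,t}=\LL_{t,s}$ and $\LL_{s,t}\leqslant\LL_{s,u}+\LL_{u,t}$ for all $s,u,t\geqslant0$.
\end{prop}

\begin{proof}
By admissibility, $\alpha$ preserves the norm in each degree, and $N_\lambda(g\otimes h)\leqslant N_\lambda(g)N_\lambda(h)$. Now use \eqref{eq:chen} and Lemma \ref{lem:type}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
The variables $X\triangleq\LL_{0,1}$ and $X'\triangleq\LL_{1,2}$ are independent and identically distributed, and they lie in $[0,K]$ by \eqref{eq:lip}. By Brownian scaling, $\LL_{s,t}$ has the law of $(t-s)X$ for fixed $s<t$. Proposition \ref{prop:metric} therefore gives
\[
4\,\E[X^2]=\E\big[\LL_{0,2}^{\,2}\big]\leqslant\E\big[(X+X')^2\big]=2\,\E[X^2]+2\,(\E X)^2.
\]
So $X$ has variance zero, and almost surely equals a constant $\kappa_d\leqslant K$. It follows that, almost surely, $\LL_{s',t'}=\kappa_d(t'-s')$ for all rational $0\leqslant s'<t'$.

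Fix a sample point at which this, \eqref{eq:lip} and Proposition \ref{prop:metric} all hold. Given real $0\leqslant s<t$, choose rationals $s',t'$ with $0\leqslant s'\leqslant s<t'\leqslant t$. By symmetry and the triangle inequality,
\[
\big|\LL_{s,t}-\kappa_d(t'-s')\big|\leqslant\LL_{s',s}+\LL_{t',t}\leqslant K(s-s')+K(t-t').
\]
Let $s'\to s$ and $t'\to t$.
\end{proof}

\section{Second part of the theorem: the lower estimate}\label{sec:lower}

In this section $\|\cdot\|$ is the projective norm built from the $l^p$-norm, with $1\leqslant p\leqslant2$. In particular, $|v|\leqslant\|v\|$ for $v\in V$. Formula \eqref{eq:norm} suggests looking for matrices that make $q$ large and $[M]$ small.

\subsection{Clifford matrices}

The following is the familiar matrix representation of a Clifford algebra. For $d=2$ it gives the $\mathrm{SL}_2(\R)$-development that Boedihardjo and Geng \cite{BG23} applied, also through a radial equation, to planar paths of bounded variation. Developments into $\mathrm{SL}_2(\R)$ appear earlier in work of Lyons and Sidorova \cite{LS06}.

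\begin{lem}\label{lem:clifford}
There is a linear map $F$ from $\R^d$ to the symmetric matrices of size $2^{d-1}$ such that $F(v)^2=|v|^2I$. With $A_i\triangleq F(\ee_i)$, every unit vector $y$ satisfies
\begin{equation}\label{eq:clifford}
|F(v)y|=|v|,\qquad q(y)=2d,\qquad\sum_i\langle y,A_iy\rangle^2\leqslant1.
\end{equation}
\end{lem}

\begin{proof}
Take $F=F_d$, where $F_1(x)\triangleq x$ and
\[
F_{k+1}(v,x)\triangleq\begin{pmatrix}F_k(v)&xI\\xI&-F_k(v)\end{pmatrix},\qquad v\in\R^k,\ x\in\R.
\]
By induction this matrix is symmetric and has square $(|v|^2+x^2)I$. The two equalities in \eqref{eq:clifford} follow from $|F(v)y|^2=\langle y,F(v)^2y\rangle=|v|^2$. The vector $a\in\R^d$ with coordinates $\langle y,A_iy\rangle$ satisfies $|a|^2=\langle y,F(a)y\rangle\leqslant|a|$, so $|a|\leqslant1$.
\end{proof}

\subsection{The Clifford development of Brownian motion and the lower bound on $\kappa_d$}

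\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Fix a unit vector $z\in\R^{2^{d-1}}$. Define linear maps $\Phi_n$ on $V^{\otimes n}$ by
\[
\Phi_0(1)\triangleq z,\qquad\Phi_n(v_1\otimes\cdots\otimes v_n)\triangleq F(v_n)\cdots F(v_1)z.
\]
The last vector has length $|v_1|\cdots|v_n|\leqslant\|v_1\|\cdots\|v_n\|$. By the definition of the projective norm, $|\Phi_n(\xi)|\leqslant\|\xi\|$ for all $\xi\in V^{\otimes n}$.

For $\lambda>0$, put $U^n_t\triangleq\lambda^n\Phi_n(\BB^n_t)$ and $Y_t\triangleq\sum_{n\geqslant0}U^n_t$. By Proposition \ref{prop:upper}, this series almost surely converges uniformly on $[0,1]$. Moreover, $Y_0=z$ and $|Y_1|\leqslant N_\lambda(\BB_1)$. For $n\geqslant1$, with $U^{-1}\triangleq0$, the recursion \eqref{eq:sig} gives
\[
\dd U^n_t=\lambda\sum_iA_iU^{n-1}_t\circ\dd B^i_t=\lambda\sum_iA_iU^{n-1}_t\,\dd B^i_t+\frac{\lambda^2}2\sum_iA_i^2U^{n-2}_t\,\dd t.
\]
It\^o integrals converge in probability when their continuous adapted integrands converge uniformly almost surely. We may therefore sum over $n$, and $Y$ solves \eqref{eq:sde} on $[0,1]$.

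Let $M^\lambda$ be the martingale that Lemma \ref{lem:ito} attaches to $Y$. By \eqref{eq:clifford}, we have $q(y_t)=2d$ and $[M^\lambda]_1\leqslant1$. So \eqref{eq:norm} yields
\[
\frac{\log N_\lambda(\BB_1)}{\lambda^2}\geqslant\frac{\log|Y_1|}{\lambda^2}=\frac{M^\lambda_1}{\lambda}-[M^\lambda]_1+d\geqslant\frac{M^\lambda_1}{\lambda}+d-1.
\]
Let $\lambda$ run through the positive integers. Since $\E\sum_\lambda(M^\lambda_1/\lambda)^2\leqslant\sum_\lambda\lambda^{-2}<\infty$, we have $M^\lambda_1/\lambda\to0$ almost surely. Lemma \ref{lem:type} now gives $\kappa_d=L(\BB_1)\geqslant d-1$.
\end{proof}

\begin{rem}
The factor of two gained over \cite{BG19} has a simple source. Put $h\triangleq|Y|^2$ and $x^i\triangleq\langle Y,A_iY\rangle$. From $A_iA_j+A_jA_i=2\delta_{ij}I$ one finds $\dd h=2\lambda\langle x,\circ\dd B\rangle$ and $\dd x=2\lambda h\circ\dd B$. This is the linear system behind the hyperbolic development of \cite{HL10,BG19}, driven by $2\lambda B$ rather than $\lambda B$. Doubling $\lambda$ multiplies the growth rate of $\log h$ by four, while passing to $|Y|=\sqrt h$ only halves it.
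\end{rem}

\section{An application to the Brownian rough path}\label{sec:app}

The applications in \cite[Section 5]{BG19} rest on the fact that the signature reveals how much time has passed. We recall this deduction.

\begin{cor}[Boedihardjo--Geng]
Let $d\geqslant2$. There is an event $\Omega_0$ of probability one such that, for $\omega,\omega'\in\Omega_0$ and $s,t\geqslant0$, the equality $\BB_s(\omega)=\BB_t(\omega')$ forces $s=t$.
\end{cor}

\begin{proof}
Use the projective norms built from $l^2$, and let $\Omega_0$ be the event in Theorem \ref{thm:main} (1). Applying $L$ to the equality gives $\kappa_ds=\kappa_dt$, and $\kappa_d\geqslant1$ by Theorem \ref{thm:main} (2).
\end{proof}

Taking $\omega=\omega'$ shows that the signature path is injective, so the Brownian rough path is tree-reduced in the sense of \cite{BGLY16}. For general $\omega,\omega'\in\Omega_0$, no time change other than the identity can carry one signature path to the other.

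\section{Further remarks and open problems}\label{sec:remarks}

(1) For the Euclidean tensor norms, the factor $d^{n/2}$ from \eqref{eq:compare} is not needed in Proposition \ref{prop:upper}, and the proof gives $\kappa_d\leqslant(d+\sqrt d)/2$. Applying \eqref{eq:compare} to the norms of Theorem \ref{thm:main} (2) shows that the same constant is at least $(d-1)/d$.

(2) The argument does not identify $\kappa_d$, nor does it decide whether the limsup in \eqref{eq:L} is a limit. Both questions were raised in \cite{BG19}. For the projective norms, our bounds still differ by a factor of order $d$. A different choice of contractions $A_i$ on a Euclidean space cannot close this gap, since $q\leqslant2d$ for all of them, and then \eqref{eq:norm} gives no lower bound beyond $d$.

\begin{thebibliography}{99}

\bibitem{Boas54} R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

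\bibitem{BG19} H. Boedihardjo and X. Geng, Tail asymptotics of the Brownian signature, \emph{Trans. Amer. Math. Soc.} 372 (2019), 585--614; arXiv:1609.08111.

\bibitem{BG23} H. Boedihardjo and X. Geng, $\mathrm{SL}_2(\R)$-developments and signature asymptotics for planar paths with bounded variation, \emph{Rev. Mat. Iberoam.} 39 (2023), 1973--2006.

\bibitem{BGLY16} H. Boedihardjo, X. Geng, T. Lyons and D. Yang, The signature of a rough path: uniqueness, \emph{Adv. Math.} 293 (2016), 720--737.

\bibitem{BGS20} H. Boedihardjo, X. Geng and N. P. Souris, Path developments and tail asymptotics of signature for pure rough paths, \emph{Adv. Math.} 364 (2020), 107043.

\bibitem{Gb23} M. A. Gb\'ur, Tail asymptotics of the signature of various stochastic processes and its connection to the quadratic variation, arXiv:2311.13071, 2023.

\bibitem{HL10} B. Hambly and T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, \emph{Ann. of Math.} 171 (2010), 109--167.

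\bibitem{HH10} K. Hara and M. Hino, Fractional order Taylor's series and the neo-classical inequality, \emph{Bull. Lond. Math. Soc.} 42 (2010), 467--477.

\bibitem{Kh67} R. Z. Khasminskii, Necessary and sufficient conditions for the asymptotic stability of linear stochastic systems, \emph{Theory Probab. Appl.} 12 (1967), 144--147.

\bibitem{LG26} N. Li and X. Gao, Exact signature tail asymptotics for pure rough paths, arXiv:2606.30055, 2026.

\bibitem{LS06} T. Lyons and N. Sidorova, On the radius of convergence of the logarithmic signature, \emph{Illinois J. Math.} 50 (2006), 763--790.

\bibitem{Med26} F. Medwed, Recovering the length of a path from its signature, arXiv:2611.08030, 2026.

\end{thebibliography}

\end{document}
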